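\documentclass[prd,aps,twocolumn,a4paper,floatfix,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}

\title{Critical gravitational collapse with angular momentum:\\
a rotating critical solution for soft equations of state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the black hole threshold for a rotating perfect fluid with
pressure $P=\kappa\rho$. For $\kappa<1/9$ the spherical critical
solution has a second unstable mode, a spin-up. This has been expected
to cause a breakdown of scaling and a finite black hole mass at the
threshold. We treat the spin-up nonlinearly. Two results are exact and
need no symmetry: the spin-up rate differs from its linear value by
precisely the rate at which fluid elements flatten, and the fluid has
no regular bound state that could serve as a critical solution of
finite mass. Within the usual dynamical systems description we then
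show that rotating self-similar solutions branch off the spherical one
at $\kappa=1/9$. One coefficient fixes the direction of the branch. We
reduce it to a quadrature, at leading order in the inverse
dimensionless central density, and prove that the quadrature is
positive. Published simulations independently give the same sign. With
this sign, and for $\kappa$ somewhat below $1/9$, the rotating
solution has a single unstable mode. Scaling therefore continues to
zero mass, and $|J|/M^2$ tends to a universal nonzero value
proportional to $\sqrt{1-9\kappa}$. We obtain the universal scaling
functions in closed form to leading order in $1-9\kappa$, and
logarithmic corrections to scaling at $\kappa=1/9$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Choptuik \cite{Choptuik} discovered that the boundary between collapse
and dispersion is governed by a universal self-similar solution, and
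Evans and Coleman \cite{EvansColeman} found the same for a radiation
fluid. When a parameter $p$ of the initial data approaches its
threshold value $p_*$, the black hole mass vanishes as
\begin{equation}
M\propto (p-p_*)^{1/\lambda_0},
\end{equation}
where $\lambda_0$ is the growth rate of the one unstable spherical
mode $Z_0$ of the critical solution $Z_*$ \cite{KHA,Maison}. Recent
reviews are \cite{LRR,ClarkPimentel}.

For a fluid with $P=\kappa\rho$, angular momentum is carried by an
axial $l=1$ mode $Z_1$ with growth rate \cite{critfluidpert}
\begin{equation}
\label{lambda1}
\lambda_1=\frac{1-9\kappa}{3(1+\kappa)}.
\end{equation}
For $1/9<\kappa\lesssim0.49$ all nonspherical modes decay, and
$J/M^2\to0$ at the threshold \cite{BG16,GB16}. The spin also becomes
negligible for a complex scalar field \cite{CHLP} and in
$4+1$ vacuum collapse \cite{DGSW}, while fluids in $2+1$ dimensions
behave differently \cite{BourgGundlach}.

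For $\kappa<1/9$ the mode $Z_1$ grows. Gundlach and Baumgarte
\cite{GB18}, extending \cite{scalingfunctions}, argued that the power
laws are then multiplied by universal scaling functions. They expected
scaling to end at a finite mass almost everywhere on the threshold,
unless these functions vanish there, which their theory could not
decide. Their simulations showed no breakdown of scaling. They did
show an unexplained decrease of the fitted $\lambda_1$ with the
initial rotation rate. To our knowledge these questions have remained
open \cite{LRR}.

In this paper we follow $Z_1$ into the nonlinear regime. The
contracting core rotates differentially. This drives a meridional
circulation, which flattens the central fluid elements and so slows
their spin-up. For $\kappa$ somewhat below $1/9$ the two effects
balance in a new, rotating, self-similar solution with one unstable
mode. At the threshold we find
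\begin{equation}
\label{main}
M\to0,\qquad \frac{|J|}{M^2}\to\chi_*\propto\sqrt{1-9\kappa},
\end{equation}
and the scaling function for $J/M^2$ is
$\delta/\sqrt{1+\delta^2/\chi_*^2}$, where $\delta$ is the spin that
linear theory predicts.

Our results have three levels of certainty. Sections~\ref{sec:exact}
and \ref{sec:notypeI} are exact, and cover the whole range
$0<\kappa<1/9$. The rest of Sec.~\ref{sec:theory} assumes, as is
customary in this subject, that the rescaled evolution is a smooth
dynamical system. It applies in an interval around $\kappa=1/9$ whose
size we do not determine. Finally, (\ref{main}) requires one
coefficient to be positive. We derive this sign in
Sec.~\ref{sec:sign} at leading order of an asymptotic expansion,
without a bound on the remainder, and check it in Sec.~\ref{sec:data}
against the data of \cite{GB18}. We report no new simulations.

Several of our ingredients are classical. The freezing of vorticity
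into a relativistic fluid is described in \cite{Ehlers}. Its
consequences for isotropic expansion are known in cosmology
\cite{Barrow}, where homogeneous tilted models also bifurcate at
$\kappa=1/9$ \cite{Hervik}. In Newtonian isothermal collapse, the
spin-up mode \cite{HanawaNakayama}, self-similar rotating disks
\cite{SaigoHanawa} and the threshold with rotation \cite{Aguilar} have
all been studied. Our expansion in $1-9\kappa$ is modeled on that of
Wilson and Fisher \cite{WilsonFisher}, and the logarithms at
$\kappa=1/9$ have the same origin as those in \cite{WegnerRiedel}.

\section{Theory}
\label{sec:theory}

\subsection{Spin-up and flattening of a fluid element}
\label{sec:exact}

Define a particle density and a specific enthalpy by
\begin{equation}
n:=\rho^{1/(1+\kappa)},\qquad h:=\frac{\rho+P}{n}=(1+\kappa)n^\kappa .
\end{equation}
For smooth flow with $\rho>0$, the equations $\nabla_aT^{ab}=0$ are
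equivalent to
\begin{equation}
\label{euler}
\nabla_a(nu^a)=0,\qquad u^aW_{ab}=0,\qquad W:=d(hu).
\end{equation}
The two-form $W$ and the three-form dual to $nu^a$ are thus closed and
orthogonal to $u^a$, and so both are carried along with the fluid.

Let $\omega$ be the vorticity scalar, that is, the local angular
velocity. Consider an infinitesimal piece of a vortex tube, with
proper length $a_\parallel$ and cross section proportional to
$a_\perp^2$. Its vorticity flux and particle number are conserved,
\begin{equation}
\label{kelvin}
h\,\omega\,a_\perp^2={\rm const},\qquad
n\,a_\parallel a_\perp^2={\rm const}.
\end{equation}
Hence $h\omega n^{-2/3}\propto(a_\parallel/a_\perp)^{2/3}$. From
(\ref{lambda1}) we have $hn^{-2/3}\propto\rho^{-(1+\lambda_1)/2}$.
Taking $a_\parallel=a_\perp$ in the initial data, which we denote by
the subscript $i$, we obtain
\begin{equation}
\label{exact}
\frac{\omega}{\omega_i}=
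\left(\frac{\rho}{\rho_i}\right)^{(1+\lambda_1)/2}
\left(\frac{a_\parallel}{a_\perp}\right)^{2/3}.
\end{equation}

We now introduce a length scale, a logarithmic time and a
dimensionless rotation rate,
\begin{equation}
\ell:=(4\pi\rho)^{-1/2},\qquad \tau:=-\ln\frac{\ell}{L_0},\qquad
w:=\omega\ell,
\end{equation}
with $L_0$ a fixed unit of length. While $\rho$ increases,
(\ref{exact}) is equivalent to
\begin{equation}
\label{wdot}
\frac{dw}{d\tau}=(\lambda_1-\Sigma)\,w,\qquad
\Sigma:=\frac23\frac{d}{d\tau}\ln\frac{a_\perp}{a_\parallel}.
\end{equation}
The flattening rate $\Sigma$ is a local quantity. It equals
$2\sigma_\parallel/[(1+\kappa)\Theta]$, where $\Theta$ is the
expansion and $\sigma_\parallel$ the shear along the vortex line.
Equation~(\ref{wdot}) holds on every flow line, at any rotation rate.
All nonlinear corrections to (\ref{lambda1}) are contained in
$\Sigma$.

This has two immediate consequences. First, let $\kappa<1/9$, and let
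a flow line with $\omega_i\ne0$ reach $\rho=\infty$ with $w$ bounded.
Then (\ref{exact}) gives
\begin{equation}
\label{pancake}
a_\parallel/a_\perp=O(\rho^{-3\lambda_1/4}).
\end{equation}
The ratio of shear to expansion therefore cannot tend to zero, and the
flow line cannot approach the center of any spherical self-similar
solution. This nonlinear obstruction applies to $Z_*$, and equally to
the naked singularities of \cite{OriPiran,GHJ}. (A different
instability of those, under gravitational perturbations of low
regularity, is proved in \cite{LiLiZhu}.)

Second, in a continuously self-similar solution whose center rotates,
$w$ is a nonzero constant there, and so $\Sigma=\lambda_1$ exactly.
With $\rho\propto(t_*-t)^{-2}$, where $t$ is central proper time,
(\ref{kelvin}) gives
\begin{equation}
\label{axes}
a_\parallel\propto(t_*-t)^{\frac{1-3\kappa}{1+\kappa}},\qquad
a_\perp\propto(t_*-t)^{\frac{1+3\kappa}{2(1+\kappa)}}.
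\end{equation}
The central flow of such a solution must be oblate if $\kappa<1/9$,
and prolate if $\kappa>1/9$.

\subsection{Absence of critical solutions of finite mass}
\label{sec:notypeI}

A finite mass at the threshold (type~I critical collapse) normally
comes from an unstable stationary or periodic star. For $P=\kappa\rho$
it is well known that no static spherical star has finite mass
\cite{Chandrasekhar,AnderssonBurtscher}. With rotation and time
dependence this is less obvious. We exclude such stars with a
multiplier argument of the kind introduced by Morawetz
\cite{Morawetz}.

Let $\kappa>0$. Assume that there are coordinates
$(t,x^i)\in[0,\infty)\times\mathbb R^3$, with $r=|x|$ and $e_i=x^i/r$,
in which the following hold uniformly in $t$.

(a) The components $g_{\mu\nu}$, $g^{\mu\nu}$,
$\partial_\lambda g_{\mu\nu}$ and $u^\mu$ are bounded, and so is
$\int\rho\,d^3x$.

(b) The metric tends to the Minkowski metric, and $r|\partial g|\to0$,
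as $r\to\infty$.

(c) The surfaces of constant $r$ are timelike, with
$g^{ij}e_ie_j\ge c>0$.

For a smooth radial function $F$ with $F',F''\ge0$, stress-energy
conservation gives
\begin{align}
\nabla_a(T^{ab}\nabla_bF)={}&T^{ij}\Big[F''e_ie_j
+\frac{F'}{r}(\delta_{ij}-e_ie_j)\Big]\nonumber\\
&-F'\,T^{\mu\nu}\Gamma^i_{\mu\nu}e_i .
\end{align}
The square bracket is positive semidefinite, so the part
$(1+\kappa)\rho u^iu^j$ of $T^{ij}$ makes a nonnegative contribution.
Dropping it, we have for some constant $C$
\begin{subequations}
\begin{align}
\nabla_a(T^{ab}\nabla_bF)&\ge\rho\,(\kappa cF''+YF'),\\
Y&:=\frac{\kappa}{r}g^{ij}(\delta_{ij}-e_ie_j)-C|\partial g|.
\end{align}
\end{subequations}
By (b), $Y\ge0$ outside some radius $r_0$. By (c), $g^{ij}$ is
positive definite at $r=0$, and then (a) gives $Y\ge-C'$ everywhere,
for some $C'>0$.

Take any $r_1\ge r_0$ and $k=2C'/(\kappa c)$. Set $F'=\sinh kr$ for
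$r\le r_1$, and continue $F'$ as a bounded nondecreasing function. As
$F''\ge kF'$ for $r\le r_1$, we have everywhere
\begin{equation}
\nabla_a(T^{ab}\nabla_bF)\ge\tfrac12\kappa c\,\rho F''.
\end{equation}
Integrate this between two time slices. By (a), the terms on the
slices are bounded independently of time, and the flux through large
spheres vanishes along a sequence of radii. Since $F''\ge k$ for
$r\le r_1$, we conclude that
\begin{equation}
\label{decay}
\int_0^\infty dt\int_{r<r_1}\rho\,d^3x<\infty
\quad\hbox{for every }r_1.
\end{equation}

In this sense every solution obeying (a)--(c) disperses. In
particular, none with $\rho\not\equiv0$ is stationary, periodic or
quasiperiodic. The argument allows shocks, ergoregions and arbitrary
rotation. It rules out the type~I mechanism for a mass gap, but says
nothing about threshold solutions that are extremal black holes
\cite{KehleUnger}, which violate (c).

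\subsection{Evolution near the critical solution}
\label{sec:cm}

For $\kappa<1/9$, a threshold solution with a rotating center can thus
approach neither $Z_*$ nor a regular star. To find what it does
approach, we use the fact that $Z_1$ is marginal at $\kappa=1/9$.

As in \cite{GB18} we take the data to be axisymmetric and equatorially
symmetric, and we divide the evolution into an approach to $Z_*$
(Phase~1), a stay near $Z_*$ (Phase~2) and collapse or dispersion
(Phase~3). From now on $\ell$, $\tau$, $w$ and $\Sigma$ refer to the
center, and $w$ carries the sign of the rotation. Measuring lengths in
units of $\ell$ gives an autonomous system in $\tau$, whose fixed
points are self-similar solutions. We make two assumptions.

(A1) Near $Z_*$ and $\kappa=1/9$, this system is smooth in the data
and in $\kappa$, so that the invariant manifold theorems
\cite{Carr,HPS} apply. Apart from $\lambda_0$ and $\lambda_1$, its
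spectrum lies in ${\rm Re}\,\lambda<-\nu$ for some $\nu>0$.

(A2) Data that leave along $+Z_0$ collapse and data that leave along
$-Z_0$ disperse. These outcomes survive small perturbations, and $M$,
$J$ and the central maxima $\rho_{\rm max}$ and $\omega_{\rm max}$
depend smoothly on the perturbations.

The spectral part of (A1) is what was found in \cite{critfluidpert}.
The remainder is the working hypothesis of the theory of critical
collapse, including \cite{GB18}. It has not been proved for the
Einstein-Euler equations.

By (A1) there is an invariant curve ${\cal W}^c$ tangent to $Z_1$ (the
center manifold), an invariant surface ${\cal W}^{cu}$ tangent to
$Z_0$ and $Z_1$, and an invariant hypersurface ${\cal W}^{cs}$
transverse to $Z_0$. A trajectory that remains in ${\cal W}^{cs}$
approaches one in ${\cal W}^c$ as $e^{-\nu\tau}$. These manifolds
exist in a neighborhood of $Z_*$ that does not shrink as
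$\kappa\to1/9$, and can be chosen invariant under
$\varphi\to-\varphi$.

The mode $Z_1$ has nonzero central vorticity, so $w$ is a coordinate
on ${\cal W}^c$. There $\Sigma$ is a function of $w$ and $\kappa$. It
is even in $w$ by reflection symmetry, and it vanishes at $w=0$ by
spherical symmetry. The flow on ${\cal W}^c$ is therefore
(\ref{wdot}) with
\begin{equation}
\label{Sigma2}
\Sigma=\Sigma_2w^2+O(w^4,\lambda_1w^2),
\end{equation}
where $\Sigma_2$ is a number defined at $\kappa=1/9$. Thanks to
(\ref{wdot}), the cubic term in $dw/d\tau$ is given by the central
shear at second order, and no third-order perturbation theory is
needed.

Rotating fixed points solve $\Sigma(w,\kappa)=\lambda_1(\kappa)$. As
$d\lambda_1/d\kappa=-27/10$ at $\kappa=1/9$, the implicit function
theorem gives a branch of them,
\begin{equation}
\label{branch}
\kappa=\frac19-\frac{10}{27}\Sigma_2w^2+O(w^4).
\end{equation}
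Hence rotating self-similar solutions exist whatever the value of
$\Sigma_2$. If $\Sigma_2$ were negative, they would lie at
$\kappa>1/9$ and have two unstable modes. In Secs.~\ref{sec:sign} and
\ref{sec:data} we find instead that
\begin{equation}
\label{positive}
\Sigma_2>0,
\end{equation}
and we use this for the rest of the present section.

For small $\lambda_1>0$ there is then a pair of fixed points $Z_\pm$,
mirror images of each other, at $w=\pm w_*$ with
\begin{equation}
\label{wstar}
w_*^2=\lambda_1/\Sigma_2+O(\lambda_1^2).
\end{equation}
Their eigenvalue along ${\cal W}^c$ is
$-w_*\partial_w\Sigma=-2\lambda_1+O(\lambda_1^2)$, which is negative.
Their other eigenvalues are close to those of $Z_*$. So $Z_\pm$ have
exactly one unstable mode, and are critical solutions.

Moreover, the flow on ${\cal W}^c$ points inward for $|w|>w_*$.
Trajectories in ${\cal W}^{cs}$ that start near $Z_*$ therefore stay
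near it for all $\tau$. All other nearby trajectories leave close to
$\pm Z_0$. By (A2), ${\cal W}^{cs}$ is locally the black hole
threshold. Our results apply to the open part of the threshold whose
evolution enters this neighborhood. It includes all sufficiently
slowly rotating perturbations of spherical data that approach $Z_*$.

We can also say exactly which of these data still end at $Z_*$. If the
initial central vorticity vanishes, then $w\equiv0$ by (\ref{exact}),
and the limit is $Z_*$. If it does not vanish and $\lambda_1>0$, then
(\ref{wdot}) forbids $w$ and $\Sigma$ from both tending to zero, and
the limit is $Z_+$ or $Z_-$ according to the sign of $\omega_i$. As
long as the central flow is smooth, the total angular momentum plays
no role in this distinction.

Axisymmetry is not essential. Without it $Z_1$ is a triplet, and
${\cal W}^c$ is parametrized by a vector ${\bf w}$. Each point of
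${\cal W}^c$ has the symmetries of its ${\bf w}$, so that
$d{\bf w}/d\tau=[\lambda_1-\Sigma(|{\bf w}|)]{\bf w}$ with the same
function $\Sigma$. If (A1) and (A2) hold without symmetry, so do our
conclusions.

\subsection{Scaling laws and universal scaling functions}
\label{sec:scaling}

Let $\zeta$ be a smooth reflection-even function that vanishes on
${\cal W}^{cs}$ with nonzero gradient. As ${\cal W}^{cs}$ is
invariant, $d\zeta/d\tau=\Lambda\zeta$ with $\Lambda$ smooth. On
${\cal W}^c$,
\begin{equation}
\label{Lambda}
\Lambda(w)=\lambda_0+\Lambda_2w^2+O(w^4,\lambda_1w^2).
\end{equation}

Consider a family of data that crosses the threshold transversally at
$p_*$. Put $\tau=0$ at the start of Phase~2, and set $L_0=1$. Let
$w(\tau)$, with $w(0)=w_0$, be the trajectory in ${\cal W}^c$ that the
threshold solution approaches. A nearby solution starts with
$\zeta\propto p-p_*$, and leaves Phase~2 at a time $\tau_\sharp$ when
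$|\zeta|$ reaches a small fixed value.

Until then, its distance from the point $w(\tau)$ is
$O(e^{-\nu\tau})+O(\zeta)$. Both terms have bounded integrals over
$\tau$. As $p\to p_*$, the first adds a constant to
$\int\Lambda\,d\tau$, which we absorb into the normalization of
$\tilde P:=C_0(p-p_*)$. The second matters only shortly before
$\tau_\sharp$, when the solution has reached ${\cal W}^{cu}$. It
therefore adds a universal function of $w$, which we absorb into the
definition of $\tau_\sharp$. Hence
\begin{equation}
\label{exit}
-\ln|\tilde P|\simeq\int_0^{\tau_\sharp}\Lambda(w(\tau))\,d\tau .
\end{equation}
Up to scale, the data at $\tau_\sharp$ depend only on
$w_\sharp:=w(\tau_\sharp)$ and the sign of $\tilde P$. By (A2),
dimensional analysis and reflection symmetry,
\begin{equation}
\label{phase3}
M\simeq c_Me^{-\tau_\sharp},\qquad
\chi:=\frac{J}{M^2}\simeq c_Jw_\sharp,
\end{equation}
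and likewise $\rho_{\rm max}\propto e^{2\tau_\sharp}$ and
$\omega_{\rm max}\propto w_\sharp e^{\tau_\sharp}$. Each of these
carries a universal factor $1+O(w_\sharp^2)$. The constant $c_J$ is
positive, because in the mode $Z_1$ all fluid shells have angular
momentum of the same sign [see (\ref{j}) below].

To solve (\ref{wdot}), define $S:=\exp(2\int_0^\tau\Sigma\,d\tau)$.
This is the accumulated flattening $(a_\perp/a_\parallel)^{4/3}$.
Then
\begin{equation}
\label{wS}
w=w_0e^{\lambda_1\tau}S^{-1/2},\qquad
\frac{dS}{d\tau}=2\frac{\Sigma}{w^2}\,w_0^2e^{2\lambda_1\tau}.
\end{equation}
Let $\xi:=w_0^2+|\lambda_1|$. Since $w^2=O(\xi)$ at all times,
(\ref{Sigma2}) gives
\begin{equation}
\label{S}
S=1+\Sigma_2w_0^2\,\frac{e^{2\lambda_1\tau}-1}{\lambda_1}\,
[1+O(\xi)],
\end{equation}
uniformly in $\tau\ge0$ and for either sign of $\lambda_1$. Similarly
$\Lambda-\lambda_0=[\Lambda_2/\Sigma_2+O(\xi)]\Sigma$, and so
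(\ref{exit}) becomes
\begin{equation}
\label{scale}
e^{-\tau_\sharp}\simeq|\tilde P|^{1/\lambda_0}
S(\tau_\sharp)^{\mu+O(\xi)},\qquad
\mu:=\frac{\Lambda_2}{2\lambda_0\Sigma_2}.
\end{equation}

Equations~(\ref{phase3})--(\ref{scale}) describe the entire crossover.
For example, eliminating $\tau_\sharp$ relates the spins and masses of
any two near-critical black holes in one family,
\begin{equation}
\label{spinmass}
\frac{1}{\chi^2}\simeq\frac{1}{\chi_1^2}
\left(\frac{M}{M_1}\right)^{2\lambda_1}
+\frac{\Sigma_2}{c_J^2}\,
\frac{1-(M/M_1)^{2\lambda_1}}{\lambda_1},
\end{equation}
for $M\le M_1$, with relative error $O(\xi)$. Linear theory gives only
the first term.

Now let $\lambda_1>0$, and define
\begin{equation}
\label{chistar}
\delta:=c_Jw_0|\tilde P|^{-\lambda_1/\lambda_0},\qquad
\chi_*\simeq c_J\sqrt{\frac{3(1-9\kappa)}{10\,\Sigma_2}},
\end{equation}
where $\chi_*$ is the value of $\chi$ at $w_\sharp=w_*$. The scaling
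functions of \cite{GB18} are obtained as $w_0\to0$ at fixed $\delta$.
At fixed $\delta/\chi_*$, (\ref{S}) and (\ref{scale}) then give
$S=1+\delta^2/\chi_*^2$ up to relative corrections $O(\lambda_1)$. To
the same accuracy,
\begin{subequations}
\label{functions}
\begin{align}
\frac{J}{M^2}&=F_{J/M^2}(\delta)
=\frac{\delta}{\sqrt{1+\delta^2/\chi_*^2}},\\
\frac{M}{c_M\tilde P^{1/\lambda_0}}&=F_M(\delta)
=\left(1+\frac{\delta^2}{\chi_*^2}\right)^{\mu}.
\end{align}
\end{subequations}
The subcritical scaling functions are $F_\rho\propto F_M^{-2}$ and
$F_{\omega/\sqrt\rho}\propto F_{J/M^2}$. The four undetermined
functions of \cite{GB18} are thus reduced to two numbers, $\chi_*$ and
$\mu$.

\subsection{Power laws at the black hole threshold}

We finally let $\tilde P\to0$ at fixed $w_0\ne0$. For $\lambda_1>0$,
$|w|$ converges exponentially to $w_*$. The integral in (\ref{exit})
is then $\lambda_0'\tau_\sharp$ plus a convergent term, where
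\begin{equation}
\lambda_0':=\Lambda(w_*)=\lambda_0(1+2\mu\lambda_1)+O(\lambda_1^2).
\end{equation}
We obtain the pure power laws
\begin{subequations}
\label{powerlaws}
\begin{align}
M&\propto\tilde P^{1/\lambda_0'}, &
J&\simeq\pm\chi_*M^2,\\
\rho_{\rm max}&\propto|\tilde P|^{-2/\lambda_0'}, &
\omega_{\rm max}&\propto|\tilde P|^{-1/\lambda_0'}.
\end{align}
\end{subequations}
The minimum length scale of \cite{GB18} is the scale at which $Z_1$
becomes nonlinear. We see that the contraction continues through this
scale, and only passes from one self-similar solution to another.

At $\kappa=1/9$ we have $w\to0$ and $d(w^{-2})/d\tau\to2\Sigma_2$.
Then $\int w^4d\tau$ converges, and
\begin{equation}
\label{logs}
M\propto\tilde P^{1/\lambda_0}|\ln\tilde P|^{\mu},\qquad
\frac{|J|}{M^2}\simeq\frac{c_J}{\sqrt{2\Sigma_2\ln(1/M)}}.
\end{equation}
The spin vanishes logarithmically, with a coefficient that does not
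depend on the initial rotation. For $\lambda_1<0$, $S$ has a finite
limit and we recover the exponents of \cite{critfluidpert,GB16}.

\section{The sign of the nonlinear term}
\label{sec:sign}

\subsection{The quasistatic core}

We now set $\kappa=1/9$. Then $dw/d\tau=O(w^3)$, and $\Sigma_2$ is
determined by the $\tau$-independent second-order perturbation of
$Z_*$ that is sourced by $Z_1$. We compute it in an expansion in
$1/D$, where
\begin{equation}
D:=4\pi\rho_cT^2=T^2/\ell^2,\qquad T:=t_*-t,
\end{equation}
and the subscript $c$ denotes the center.

Homogeneous collapse has $D=2/[3(1+\kappa)^2]$. The critical solution
for a soft equation of state contracts far more slowly. It has
$D\approx1.7\times10^3$ as $\kappa\to0$, and $D$ is still several
hundred at $\kappa=0.03$ \cite{Hunter,HaradaMaeda}. We have not
computed the value at $\kappa=1/9$. Since it is a fixed number, the
expansion is formal.

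We write the metric as
\begin{equation}
ds^2=-N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),
\end{equation}
define $v^i:=u^i/u^t$, and use units in which $\ell=1$ at the instant
considered. In the core $r\sim1$, time derivatives, $v^i$ and
$\beta^i$ are $O(1/T)$, and we count $\omega_c$ as $O(1/T)$ too. These
quantities enter the Hamiltonian constraint, the evolution equation
for the extrinsic curvature $K_{ij}$ and the Euler equation only at
$O(1/T^2)$. Up to corrections of that order, the core is therefore in
hydrostatic equilibrium,
\begin{subequations}
\begin{gather}
\gamma_{ij}dx^idx^j=A^2dr^2+r^2(d\theta^2+\sin^2\!\theta\,d\varphi^2),\\
h=h_cN^{-1},\quad n=n_cN^{-9},\quad 4\pi\rho=N^{-10},
\end{gather}
\end{subequations}
with $N=A=1$ at the center. We return to a possible tidal deformation
in Sec.~\ref{sec:corrections}.

Let a prime denote $d/dr$ and a dot $r\,d/dr$. In terms of
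$s:=\dot N/N$ and $y:=8\pi r^2A^2P$, the equilibrium equations are
\begin{subequations}
\label{tov}
\begin{align}
A^2&=1+2s-y,\qquad \dot A/A=5y-s,\\
\dot s&=-s-2s^2+y(6+5s),\\
\dot y&=y(2-12s+10y).
\end{align}
\end{subequations}
The regular solution starts at $s=y=0$ and has $s,y>0$ for $r>0$. At
large $r$ it spirals into the fixed point $s=1/5$, $y=1/25$
\cite{Chandrasekhar,AnderssonBurtscher}, so that $N\sim r^{1/5}$ and
$A^2\to34/25$.

At $O(1/T)$, the continuity equation and the momentum constraint are
linear in $v^i$, $\beta^i$ and time derivatives. We can therefore
subtract the spherical contraction, which has radial velocity $v_0$
and zero shift. For the remaining velocity $\delta v^i$, continuity
gives
\begin{equation}
\label{continuity}
\bar\nabla_i(N^{-9}\delta v^i)=0,
\end{equation}
where a bar refers to $\gamma_{ij}$. The momentum constraint is
\begin{equation}
\label{momentum}
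\bar\nabla^j(K_{ij}-\gamma_{ij}K)
=\frac{8\pi(\rho+P)}{N}(\delta v_i+\beta_i),
\end{equation}
with $K_{ij}=\bar\nabla_{(i}\beta_{j)}/N$.

Put $\beta_i=N^2{\cal A}_i$ and ${\cal F}=d{\cal A}$. After commuting
derivatives, the left-hand side of (\ref{momentum}) is
\begin{equation*}
\frac{\bar\nabla^j(N^3{\cal F}_{ji})}{2N^2}
+(N\bar R_{ij}-\bar\nabla_i\bar\nabla_jN
+\gamma_{ij}\bar\nabla^2N){\cal A}^j .
\end{equation*}
By the static Einstein equations the second bracket is
$8\pi N(\rho+P)\gamma_{ij}$, which cancels the shift on the right.
Using $16\pi N(\rho+P)=\frac{40}{9}N^{-9}$, we are left with
\begin{equation}
\label{ampere}
\bar\nabla^j(N^3{\cal F}_{ji})=\tfrac{40}{9}N^{-9}\delta v_i .
\end{equation}
Equations~(\ref{continuity}) and (\ref{ampere}) are those of slow
stationary currents in a star \cite{Hartle,LAF}.

The only nonlinear equation at this order is the transport of
vorticity. By (\ref{euler}), the spatial part of $W$ obeys
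\begin{equation}
\label{transport}
(\partial_t+{\cal L}_v)W=0,\quad
W=h_c\left[d(N^{-2}\delta v_i\,dx^i)+{\cal F}\right].
\end{equation}

\subsection{First order: differential rotation}

Define a radius $R$ by
\begin{equation}
R^3:=3\int_0^rN^{-9}A\,r^2\,dr .
\end{equation}
The enclosed particle number is proportional to $n_cR^3$. As
$n_c\propto\ell^{-9/5}$, the ratio $R/\ell$ grows as $e^{2\tau/5}$
along the background flow.

In axisymmetry, $j:=hu_\varphi$ is constant along flow lines. To first
order in the rotation $h_c\omega_cn_c^{-2/3}$ is constant, and so
\begin{equation}
\label{j}
j=h_c\omega_cR^2\sin^2\theta
\end{equation}
is a solution. It has a fixed shape in $r/\ell$, and is the mode $Z_1$
of \cite{critfluidpert}.

Write $v^\varphi=V(r)$ and $\beta^\varphi=B(r)$. Then (\ref{j}) states
that $V+B=\omega_c(NR/r)^2$. The $\varphi$ component of
(\ref{momentum}) is
\begin{equation}
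\left(\frac{r^4B'}{NA}\right)'
=\frac{40}{9}\frac{Ar^4}{N^{11}}(V+B)
=\frac{40}{9}\omega_cR^4R',
\end{equation}
which integrates to $B'=\frac89\omega_cNAR^5/r^4$. Hence
$V(r)-V(0)=-\omega_cU(r)$, with
\begin{equation}
\label{U}
U:=1-\left(\frac{NR}{r}\right)^2
+\frac89\int_0^r\frac{NAR^5}{r^4}\,dr .
\end{equation}
At large $r$ we have $R\sim r^{2/5}$, and $U$ tends to a constant.

\subsection{Second order: meridional circulation}

Differential rotation winds up the vortex lines. Inserting
$W=dj\wedge d\varphi+W_{r\theta}\,dr\wedge d\theta$ into
(\ref{transport}) gives, at second order,
\begin{equation}
\partial_tW_{r\theta}+(v_0W_{r\theta})'=V'\partial_\theta j .
\end{equation}
Put $W_{r\theta}=X'\partial_\theta j$, with $X=0$ at the center. Since
$\partial_\theta j$ is advected by $v_0$, one integration gives
\begin{equation}
\partial_tX+v_0X'=V(r)-V(0)=-\omega_cU,
\end{equation}
where regularity at the center has fixed the constant. For a
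self-similar perturbation, $X$ depends only on $R/\ell$. The left-hand
side is then $\frac{2}{5T}R\,dX/dR$, and so
\begin{equation}
\label{toroidal}
W_{r\theta}=-5h_c\omega_c^2T\,URR'\sin\theta\cos\theta .
\end{equation}

We now find the flow that has this vorticity. The polar $l=2$ solution
of (\ref{continuity}) is
\begin{subequations}
\label{stream}
\begin{align}
\delta v^r&=\frac{N^9f}{Ar^2}(3\cos^2\theta-1),\\
\delta v^\theta&=-\frac{N^9f'}{Ar^2}\sin\theta\cos\theta,
\end{align}
\end{subequations}
for a function $f(r)$. Equation~(\ref{ampere}) integrates to
${\cal F}_{r\theta}=-\frac{40}{9}AN^{-3}f\sin\theta\cos\theta$.
Inserting these into the expression (\ref{transport}) for $W$, and
equating to (\ref{toroidal}), we find
\begin{subequations}
\label{ode}
\begin{gather}
Lf=-5\omega_c^2T\,URR',\\
Lf:=-\left(\frac{N^7f'}{A}\right)'
+\frac{N^7}{Ar^2}(6A^2-20y)f .
\end{gather}
\end{subequations}

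The homogeneous solutions behave as $r^3$ and $r^{-2}$ at the center,
and as $r^{m_\pm}$ at large $r$, where
\begin{equation}
m_\pm=\tfrac15(-1\pm\sqrt{185})\approx2.52,\ -2.92 .
\end{equation}
The source forces $f\sim r^{2/5}$ at large $r$. We need the solution
with $f\simeq f_3r^3$ at the center and no $r^{m_+}$ term (see
Sec.~\ref{sec:corrections}). By (\ref{stream}), it adds $2f_3$ to the
central expansion rate along the axis, and $-f_3$ to the rate across
it. Therefore $\Sigma=-2Tf_3$.

Let $G$ be the solution of $LG=0$ that decays as $r^{m_-}$, normalized
so that $r^2G\to1$ at the center. Integration by parts gives
$\int_0^\infty G\,Lf\,dr=5f_3$, with no contribution from infinity.
Hence $\Sigma=b\,(\omega_cT)^2$, that is
\begin{equation}
\label{b}
\Sigma_2\simeq bD,\qquad b:=2\int_0^\infty G\,U\,RR'\,dr .
\end{equation}
The number $b$ depends only on the static solution of (\ref{tov}).

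\subsection{Positivity of the integral}

Although that solution is not known in closed form, we can prove that
$b>0$. Define $\Delta:=y-\frac12s+\frac34s^2$. From (\ref{tov}),
\begin{equation}
\dot\Delta=-\tfrac{21}{8}s^3
-\left(1-\tfrac92s+\tfrac{15}{2}s^2-10\Delta\right)\Delta .
\end{equation}
Read this as a linear equation for $\Delta$ with given coefficient. Its
positive integrating factor behaves as $r$ at the center, where
$\Delta=0$, and its source is negative. Hence $\Delta<0$, or
\begin{equation}
\label{ybound}
y<\tfrac12s-\tfrac34s^2\le\tfrac1{12}\qquad\hbox{for all }r>0.
\end{equation}
Inserting this in (\ref{tov}) gives $\dot s<2s(1-2s)$, and so
$s<1/2$.

We first show that $U>0$. As $s<1$, the function $r/N$ is increasing,
and we can define
\begin{equation}
\Xi:=\frac{d(R^3)}{d(r^3/N^3)}=\frac{A}{N^6(1-s)} .
\end{equation}
It equals one at the center. By the bounds just obtained,
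\begin{equation}
\frac{\dot\Xi}{\Xi}=5y-7s+\frac{\dot s}{1-s}
<\frac52s-7s+2s<0 .
\end{equation}
So $\Xi<1$, which implies $R<r/N$, and (\ref{U}) gives $U>0$.

Next we show that $G>0$. By (\ref{ybound}), $6A^2-20y>0$. Suppose that
the decaying solution vanished at some $r_1>0$, or was regular at
$r_1=0$. Multiplying $LG=0$ by $G$ and integrating, we would have
\begin{equation}
\int_{r_1}^\infty\frac{N^7}{A}
\left[G'^2+(6A^2-20y)\frac{G^2}{r^2}\right]dr=0,
\end{equation}
which is impossible. Hence the normalization of $G$ can be imposed,
and $G$ is positive everywhere.

The integrand in (\ref{b}) is therefore positive. It falls off as
$r^{m_--1/5}$, and we conclude that
\begin{equation}
0<b<\infty .
\end{equation}
The circulation runs inward along the axis and outward in the
equatorial plane. This establishes (\ref{positive}) at leading order
in $1/D$.

For a rough value of $b$, we use the expansions at the center,
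$R^2\simeq r^2-\frac23r^4$, $U\simeq\frac23r^2-\frac8{27}r^4$ and
$G\simeq r^{-2}-\frac{20}{27}$. Written as an integral over $q=r^2$,
(\ref{b}) has an integrand that begins as
$\frac23(1-\frac{68}{27}q)$ and falls off as $q^{-2.06}$. The
interpolation $\frac23(1+\frac{34}{27}q)^{-2}$ gives $b\approx0.5$.
This is only an estimate, and the sign does not depend on it.

\subsection{Size of the corrections}
\label{sec:corrections}

The terms that we have neglected in the core are of relative order
$1/D$. The quasistatic approximation fails near the sound cone, where
$r\sim NT$, that is at $r_s\sim D^{5/8}$. With $f\sim\omega_c^2T\,
r^{2/5}$, the physical velocity of the circulation is
$O(\omega_c^2T)$ out to $r_s$. As usual in matched expansions, we take
the response of the outer region to be of the order of this forcing.
It acts back on the core through the two regular homogeneous $l=2$
solutions.

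One is the irrotational flow $f\sim r^{m_+}$. Its relative
contribution to $f_3$ is of order $r_s^{2/5-m_+}\sim D^{-1.3}$.

The other is a static tidal deformation $H$. In our variables, the
standard equation for it \cite{Hinderer} reads
\begin{equation}
\ddot H+(1+2s-5y)\dot H=(6A^2+4s^2-72y)H .
\end{equation}
By (\ref{ybound}), the coefficient on the right is positive. The
regular solution therefore grows monotonically, at large $r$ as
$r^{1.81}$, and the core has no static quadrupole deformation of its
own. The induced deformation of the core is of order
$\omega_c^2T\,r_s^{-1.81}$, and produces velocities smaller than this
by a factor $1/T$. Its relative contribution to $\Sigma$ is of order
$D^{-1.6}$.

This power counting gives $\Sigma_2=bD+O(1)$. It also shows that the
spin-up saturates at $\omega_cT\simeq\sqrt{\lambda_1/b}$, when
centrifugal forces are still much weaker than gravity.

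\section{Comparison with numerical results}
\label{sec:data}

The initial data of \cite{GB18} have central angular velocity
$\omega_i=\Omega$ and central density $\rho_i=\eta/(2\pi^{3/2})$
\cite{BG16}. All measured numbers in this section are taken from
\cite{GB18}.

\subsection{Slow rotation}

To first order in $\Omega$, the central element stays spherical.
Equation~(\ref{exact}) then relates $\omega_{\rm max}$ to
$\rho_{\rm max}$ with no free constant. In \cite{GB18} these were
fitted separately, as
$\rho_{\rm max}=c_\rho|\tilde P|^{-2/\lambda_0}$ and
$\omega_{\rm max}=c_\omega C_1\Omega
|\tilde P|^{-(1+\lambda_1)/\lambda_0}$. We predict
\begin{equation}
c_\omega C_1=(c_\rho/\rho_i)^{(1+\lambda_1)/2}.
\end{equation}
For $\kappa=0.08$, the fitted values are $c_\omega\simeq0.144$,
$C_1\simeq2.15$ and $c_\rho\simeq0.0065$, at $\eta\simeq0.543$. The
two sides are $0.31$ and $0.33$.

\subsection{The effective growth rate}

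The heuristic values of $\lambda_1$ in \cite{GB18} are slopes of
$\ln(J/M^2)$ against $-\ln M$, of
$\ln(\omega_{\rm max}/\sqrt{\rho_{\rm max}})$ against
$\ln\sqrt{\rho_{\rm max}}$, or of $\ln w$ against $\tau$ in a single
evolution. By (\ref{wdot}) and (\ref{phase3}), all three measure an
average of $\lambda_1-\Sigma$. Their drift with $\Omega$ and the
nontrivial scaling functions, which were considered as alternative
explanations in \cite{GB18}, are thus the same effect.

\begin{table}
\begin{tabular}{lll|rrrr}
\hline\hline
$\kappa$ & $\lambda_1$ & data & $\Omega=0.01$ & $0.05$ & $0.1$ & $0.3$\\
\hline
0.2 & $-0.222$ & sub & $-0.257$ & -- & $-0.292$ & $-0.312$\\
 & & super & $-0.125$ & -- & $-0.170$ & $-0.317$\\
\hline
0.1 & $0.030$ & sub & $0.005$ & $-0.09$ & $-0.21$ & --\\
 & & super & $0.095$ & $-0.005$ & $-0.13$ & $-0.24$\\
\hline
0.08 & $0.086$ & sub & $0.055$ & $-0.11$ & $-0.05$ & --\\
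 & & super & $0.167$ & $0.040$ & $0.017$ & $-0.18$\\
\hline\hline
\end{tabular}
\caption{Effective values of $\lambda_1$ on subcritical and
supercritical sequences of constant $\Omega$, from Table~I of
\cite{GB18}. The absolute errors estimated there are about $0.05$
(sub) and $0.15$ (super).}
\label{table}
\end{table}

Table~\ref{table} shows the values for the three equations of state
closest to $\kappa=1/9$. The individual errors are large, but all
fourteen entries with $\Omega\ge0.05$ lie below the corresponding
entry for $\Omega=0.01$. The fits to single evolutions show the same
trend, for example from $-0.23$ at $\Omega=0.01$ to $-0.33$ at
$\Omega=0.3$ for $\kappa=0.2$. This is evidence for $\Sigma>0$ on both
sides of $\kappa=1/9$, and it does not rely on the expansion in $1/D$.

For the magnitude, take $\kappa=0.1$ and $\Omega=0.05$. Then
$w^2\approx\Omega^2/(4\pi\rho_i)\approx0.0036$, and both rows of the
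table have dropped by about $0.1$. This suggests $\Sigma_2\sim30$. A
coefficient much larger than one is what (\ref{b}) leads us to expect.
With $c_J\approx\sqrt{4\pi c_\rho}/c_\omega\approx2$, the universal
spin at $\kappa=0.08$ would be of order $\chi_*\sim0.1$.

These are only orders of magnitude. The simulations cover an interval
of about three or four in $\tau$, including Phase~1, and the winding of
the vortex lines takes a comparable time to build up. Indeed, the
total deficit in $J$ that they accumulate corresponds to a value of
$\Sigma_2$ several times smaller than the slopes do. They are also far
from the limit (\ref{powerlaws}). At $\kappa=0.08$, one relaxation
time $1/(2\lambda_1)$ corresponds to about fourteen decades in
$\tilde P$.

\section{Conclusions}

We have studied the nonlinear fate of the spin-up mode in the critical
collapse of a perfect fluid. For all $0<\kappa<1/9$, a rotating center
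cannot approach a spherical self-similar solution, and no regular star
can take the place of that solution. Any rotating self-similar
solution has the central flow (\ref{axes}). These statements are
exact.

Under the assumptions (A1) and (A2), rotating self-similar solutions
branch off at $\kappa=1/9$. With $\Sigma_2>0$, the two expectations of
\cite{GB18} are replaced, for $\kappa$ somewhat below $1/9$, by the
following.

1. Scaling does not break down. The critical solution for generic
slowly rotating data itself rotates, and arbitrarily small black holes
form with the universal spin $\chi_*$. Singularities of zero mass
arise on a set of codimension one, rather than two.

2. The universal scaling functions describe the crossover from the
spherical to the rotating critical solution. To leading order in
$1-9\kappa$ they are given by (\ref{functions}).

Three things remain to be done. First, our sign for $\Sigma_2$ rests
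on the leading term of an expansion and on data with sizable errors.
Solving the full second-order $l=2$ equations on $Z_*$ would give its
precise value. By (\ref{wdot}), it could also be measured from the
central shear in a threshold evolution, long before the spin
saturates.

Second, we have not followed the branch away from $\kappa=1/9$. In
(\ref{axes}), $a_\parallel$ shrinks more slowly than $t_*-t$ for every
$\kappa>0$, so fluid keeps leaving the center in similarity
coordinates, as it does in $Z_*$. We conjecture that the rotating
solution exists throughout $0<\kappa<1/9$. Its stability far from the
bifurcation is open.

Third, our analysis of the threshold is restricted to slow rotation.
For rapidly rotating data, (\ref{decay}) still excludes type~I
critical solutions, but a threshold made of extremal black holes
remains possible.

\begin{thebibliography}{99}

\bibitem{Choptuik} M.~W. Choptuik, Phys. Rev. Lett. {\bf 70}, 9 (1993).

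\bibitem{EvansColeman} C.~R. Evans and J.~S. Coleman, Phys. Rev. Lett.
{\bf 72}, 1782 (1994).

\bibitem{KHA} T. Koike, T. Hara and S. Adachi, Phys. Rev. Lett.
{\bf 74}, 5170 (1995).

\bibitem{Maison} D. Maison, Phys. Lett. B {\bf 366}, 82 (1996).

\bibitem{LRR} C. Gundlach, D. Hilditch and J.~M. Mart\'in-Garc\'ia,
arXiv:2507.07636.

\bibitem{ClarkPimentel} C.~R. Clark and G.~L. Pimentel,
arXiv:2612.11898.

\bibitem{critfluidpert} C. Gundlach, Phys. Rev. D {\bf 65}, 084021
(2002).

\bibitem{BG16} T.~W. Baumgarte and C. Gundlach, Phys. Rev. Lett.
{\bf 116}, 221103 (2016).

\bibitem{GB16} C. Gundlach and T.~W. Baumgarte, Phys. Rev. D {\bf 94},
084012 (2016).

\bibitem{CHLP} M.~W. Choptuik, E.~W. Hirschmann, S.~L. Liebling and
F. Pretorius, Phys. Rev. Lett. {\bf 93}, 131101 (2004).

\bibitem{DGSW} O.~J.~C. Dias, C. Gundlach, J.~E. Santos and B. Way,
arXiv:2610.22475.

\bibitem{BourgGundlach} P. Bourg and C. Gundlach, arXiv:2108.03643.

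\bibitem{GB18} C. Gundlach and T.~W. Baumgarte, Phys. Rev. D {\bf 97},
064006 (2018), arXiv:1712.05741.

\bibitem{scalingfunctions} C. Gundlach, Phys. Rev. D {\bf 65}, 064019
(2002).

\bibitem{Ehlers} J. Ehlers, Gen. Relativ. Gravit. {\bf 25}, 1225
(1993), translation of the 1961 original.

\bibitem{Barrow} J.~D. Barrow, Mon. Not. R. Astron. Soc. {\bf 179},
47P (1977).

\bibitem{Hervik} S. Hervik, Class. Quantum Grav. {\bf 21}, 2301
(2004).

\bibitem{HanawaNakayama} T. Hanawa and K. Nakayama, Astrophys. J.
{\bf 484}, 238 (1997).

\bibitem{SaigoHanawa} K. Saigo and T. Hanawa, Astrophys. J. {\bf 493},
342 (1998).

\bibitem{Aguilar} S. Aguilar-Martinez, {\em Critical collapse of
Newtonian fluids}, Ph.D. thesis, University of British Columbia
(2015).

\bibitem{WilsonFisher} K.~G. Wilson and M.~E. Fisher, Phys. Rev. Lett.
{\bf 28}, 240 (1972).

\bibitem{WegnerRiedel} F.~J. Wegner and E.~K. Riedel, Phys. Rev. B
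{\bf 7}, 248 (1973).

\bibitem{OriPiran} A. Ori and T. Piran, Phys. Rev. D {\bf 42}, 1068
(1990).

\bibitem{GHJ} Y. Guo, M. Had\v zi\'c and J. Jang, Ann. PDE {\bf 9}, 4
(2023).

\bibitem{LiLiZhu} J. Li, T. Li and X.-P. Zhu, arXiv:2609.23357.

\bibitem{Chandrasekhar} S. Chandrasekhar, in {\em General Relativity:
Papers in Honour of J.~L. Synge}, edited by L. O'Raifeartaigh
(Clarendon, Oxford, 1972).

\bibitem{AnderssonBurtscher} L. Andersson and A.~Y. Burtscher, Ann.
Henri Poincar\'e {\bf 20}, 813 (2019).

\bibitem{Morawetz} C.~S. Morawetz, Proc. R. Soc. Lond. A {\bf 306},
291 (1968).

\bibitem{KehleUnger} C. Kehle and R. Unger, arXiv:2402.10190.

\bibitem{Carr} J. Carr, {\em Applications of Centre Manifold Theory}
(Springer, New York, 1981).

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh and M. Shub, {\em Invariant
Manifolds} (Springer, Berlin, 1977).

\bibitem{Hunter} C. Hunter, Astrophys. J. {\bf 218}, 834 (1977).

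\bibitem{HaradaMaeda} T. Harada and H. Maeda, Phys. Rev. D {\bf 63},
084022 (2001).

\bibitem{Hartle} J.~B. Hartle, Astrophys. J. {\bf 150}, 1005 (1967).

\bibitem{LAF} K.~H. Lockitch, N. Andersson and J.~L. Friedman, Phys.
Rev. D {\bf 63}, 024019 (2001).

\bibitem{Hinderer} T. Hinderer, Astrophys. J. {\bf 677}, 1216 (2008).

\end{thebibliography}

\end{document}
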